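\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\Der{\operatorname{Der}}
\def\lb{\llbracket}
\def\rb{\rrbracket}

\begin{document}

\title{The Dynkin map and Pirashvili's conjecture on free Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pirashvili's conjecture, first established by Mostovoy, that the Lie elements in the Leibniz complex of a free Leibniz algebra have no homology in degrees greater than one. It rests on the observation that Dynkin's bracketing of tensors becomes a chain map when the Leibniz complex is taken with coefficients in derivations.
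\end{abstract}

\maketitle

\section{Introduction}

The most familiar way to turn a tensor into a Lie element is to insert brackets into it. By the Dynkin--Specht--Wever lemma, this operation multiplies a Lie element of degree $n$ by $n$, so in characteristic zero the free Lie algebra is a retract of the tensor algebra. Now, the tensor algebra $T(\g)$ on a Leibniz algebra $\g$ carries Loday's differential, and the free graded Lie algebra $F(\g)\subset T(\g)$ is a subcomplex. Pirashvili \cite{Pi} conjectured that, for free $\g$, the homology of $F(\g)$ is zero in degrees greater than one. The corresponding fact for $T(\g)$ is classical, and one would like to transfer it to $F(\g)$ by means of the retraction. However, the bracketing does not commute with the differential.

This can be repaired by applying a derivation $D$ of $\g$ to the last letter and treating $D$ as a \emph{coefficient}. We show that
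\[
q(x_1\ldots x_n\otimes D)=\lb x_1,\lb x_2,\ldots,\lb x_{n-1},D(x_n)\rb\ldots\rb\rb
\]
is a chain map from the Leibniz complex with coefficients in $\Der(\g)$ to $F(\g)$. The conjecture then takes one line. Let $\g$ be free, let $N$ be its Euler derivation, and let $z\in F(\g)$ be a cycle of degree at least two. Then $z\otimes N$ is a cycle, hence a boundary $dc$, and $N(z)=q(z\otimes N)=d\,q(c)$, while $N$ acts on a homogeneous $z$ as a positive integer.

The two earlier proofs go through enveloping algebras. Mostovoy \cite{M} attaches a differential graded Lie algebra to $\g$, identifies its positive part with $F(\g)$ by means of its universal enveloping algebra, and applies a theorem of Quillen \cite[Appendix B]{Q} on free differential graded Lie algebras. (This differential graded Lie algebra, as well as the subcomplex $F(\g)$, also appears in the work of Uchino \cite{U}.) Powell \cite{Po} uses the Poincar\'e--Birkhoff--Witt filtration of $T(\g)$ and its spectral sequence. We need none of these tools, and the only fact about free Leibniz algebras that we quote is their monomial basis.

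Several of our ingredients are known. Lemma~\ref{lie} can be found in \cite{Pi,U,Po}, and its proof by means of the coproduct is Powell's. For a fixed $D$, the map $q$ and the identity (\ref{dsw}) are in \cite[Section 4]{Pi}, where they are derived from an identity of Wigner \cite{W}. Lemma~\ref{free} is due to Loday and Pirashvili \cite{LP}. Each of these takes a few lines, and we prove them all. What appears to be new is that $q$ is a chain map, and that this reduces the conjecture to Lemma~\ref{free}.

\section{Definitions}

\subsection{Leibniz algebras and modules}
We work over a field $k$ of characteristic zero. A (left) \emph{Leibniz algebra} is a vector space $\g$ with a bilinear bracket such that every operator $[x,-]$ is a derivation of this bracket. By a \emph{$\g$-module} we mean a vector space $\m$ with a bilinear action satisfying
\[
[x,y]\cdot m=x\cdot(y\cdot m)-y\cdot(x\cdot m).
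\]
We shall use the trivial module $k$, the module $\g$ with $x\cdot y=[x,y]$, and the module $\Der(\g)$ of derivations of $\g$, on which $x$ acts by the commutator with $[x,-]$:
\begin{equation}\label{der}
(x\cdot D)(y)=[x,D(y)]-D([x,y])=-[D(x),y].
\end{equation}
On tensor products $\g$ acts by the Leibniz rule. The bracket $\g\otimes\g\to\g$, the action $\g\otimes\m\to\m$ and the evaluation $\g\otimes\Der(\g)\to\g$ are maps of $\g$-modules.

\subsection{The Leibniz complex}
Let $T(\g)$ be the tensor algebra on $\g$, with $\g$ in degree one; we omit the sign $\otimes$ in its products. The \emph{Leibniz complex} with coefficients in $\m$ is $C(\m)=T(\g)\otimes\m$, with $C_n(\m)=\g^{\otimes n}\otimes\m$ and
\begin{equation}\label{diff}
\begin{split}
d(x_1\ldots x_n\otimes m)={}&\sum_{i<j}(-1)^{i+1}x_1\ldots\widehat{x}_i\ldots x_{j-1}[x_i,x_j]x_{j+1}\ldots x_n\otimes m\\
&+\sum_{i}(-1)^{i+1}x_1\ldots\widehat{x}_i\ldots x_n\otimes x_i\cdot m.
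\end{split}
\end{equation}
Separating the terms with $i=1$, we get the recursion
\begin{equation}\label{rec}
d(xc)=x\cdot c-x\,dc,\qquad x\in\g,\ c\in C(\m).
\end{equation}
By (\ref{diff}), $d$ is a map of $\g$-modules. Hence (\ref{rec}) gives $d^2(xc)=x\,d^2c$, and $d^2=0$ by induction. The complex $C(k)$ is Loday's complex $T(\g)$,\footnote{In \cite{M} the differential is $\sum_{i<j}(-1)^jx_1\ldots[x_j,x_i]\ldots\widehat{x}_j\ldots x_n$, and \cite{Pi,Po} use the opposite bracket and sign. Reversing the order of the tensor factors preserves $F(\g)$ and carries these differentials to ours, up to a sign in each degree.} and $C(\g)$ is the positive part of $T(\g)$ with the degrees lowered by one.

\subsection{Lie elements}
Write $\lb\alpha,\beta\rb=\alpha\beta-(-1)^{|\alpha||\beta|}\beta\alpha$ for the graded commutator in $T(\g)$, and let $F(\g)=\bigoplus_{n\geq1}F_n$ be the graded Lie subalgebra generated by $F_1=\g$. By the Jacobi identity, $F_{n+1}$ is spanned by the commutators $\lb x,\omega\rb$ with $x\in\g$ and $\omega\in F_n$. Every derivation $D$ of $\g$, in particular $[x,-]$, extends to a degree zero derivation of the algebra $T(\g)$; this extension preserves $F(\g)$ and is also denoted by $D$.

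\section{The Dynkin map}

In this section $\g$ is an arbitrary Leibniz algebra.

\subsection{The differential of a Lie element}

\begin{lemma}\label{lie}
Let $\omega\in F_n$ with $n\geq2$. Then, for every element $m$ of a $\g$-module and every $x\in\g$,
\[
d(\omega\otimes m)=d\omega\otimes m
\qquad\text{and}\qquad
d\lb x,\omega\rb=x\cdot\omega-\lb x,d\omega\rb.
\]
\end{lemma}

\begin{proof}
The second sum in (\ref{diff}) factors through the map
\[
x_1\ldots x_n\mapsto\sum_i(-1)^{i+1}x_i\otimes x_1\ldots\widehat{x}_i\ldots x_n.
\]
This is the component of bidegree $(1,n-1)$ of the usual coproduct of the graded algebra $T(\g)$, for which $\g$ is primitive. Commutators of primitive elements are primitive, so this component vanishes on $\omega$, and the first formula follows. For the module $\g$ it reads $d(\omega x)=(d\omega)x$. Together with (\ref{rec}), this gives the second formula.
\end{proof}

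Since $dF_2\subseteq\g=F_1$, the second formula shows by induction that $F(\g)$ is a subcomplex of $T(\g)$.

\subsection{Coefficients in derivations}
For $n\geq1$, define $q\colon C_n(\Der(\g))\to F_n$ by
\[
q(x\otimes D)=D(x),\qquad q(xc)=\lb x,q(c)\rb\quad\text{for $c$ of positive degree}.
\]
It is a map of $\g$-modules, being composed of the evaluation and commutators.

\begin{proposition}\label{dynkin}
We have $dq=qd$ on $C_n(\Der(\g))$ for $n\geq2$. Moreover,
\begin{equation}\label{dsw}
q(\omega\otimes D)=D(\omega)\qquad\text{for all }\omega\in F(\g),\ D\in\Der(\g).
\end{equation}
\end{proposition}

\begin{proof}
In degree two, (\ref{rec}) and (\ref{der}) give
\[
qd(xy\otimes D)=x\cdot D(y)-(y\cdot D)(x)=[x,D(y)]+[D(y),x]=d\lb x,D(y)\rb=dq(xy\otimes D).
\]
If $c$ has degree at least two and $dq(c)=q(dc)$, then by Lemma~\ref{lie} and (\ref{rec})
\[
dq(xc)=d\lb x,q(c)\rb=x\cdot q(c)-\lb x,q(dc)\rb=q(x\cdot c-x\,dc)=qd(xc).
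\]
This proves the first statement.

The Jacobi identity extends the rule $q(\omega c)=\lb\omega,q(c)\rb$ from $\omega\in\g$ to all $\omega\in F(\g)$. Now, (\ref{dsw}) holds in degree one, and if it holds for $\omega\in F_n$, then
\[
q(\lb x,\omega\rb\otimes D)=\lb x,D(\omega)\rb-(-1)^n\lb\omega,D(x)\rb=D(\lb x,\omega\rb).\qedhere
\]
\end{proof}

\section{Free Leibniz algebras}

Let $\g$ be the free Leibniz algebra on a set $X$. It has a basis $B$ consisting of the monomials
\[
[v_1,[v_2,\ldots,[v_{w-1},v_w]\ldots]],\qquad w\geq1,\quad v_1,\ldots,v_w\in X;
\]
see \cite{LP}. We call $w$ the \emph{weight} of the monomial. An element of $B$ either lies in $X$ or is uniquely of the form $[v,b]$ with $v\in X$ and $b\in B$.

\begin{lemma}\label{free}
For any $\g$-module $\m$, every cycle of degree $n\geq2$ in $C(\m)$ is a boundary.
\end{lemma}

\begin{proof}
Let $C^{p}$ be the span of the chains $bc$, where $c\in C(\m)$ and $b\in B$ has weight at most $p$. For $v\in X$ and $b\in B$ of weight $p$, formula (\ref{rec}) gives
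\begin{equation}\label{lead}
d(vbc)=[v,b]\,c+b\,(v\cdot c)-v\,d(bc)\equiv[v,b]\,c\pmod{C^{p}}.
\end{equation}
Thus, for $p\geq1$, each chain in $C^{p+1}$ differs from a chain in $C^p$ by a boundary. It is therefore enough to show that a cycle of degree $n\geq2$ in $C^1$ is zero. Write it as a finite sum $\sum vb\,c_{v,b}$ over $v\in X$ and $b\in B$. If it is not zero, let $p$ be the largest weight of $b$ for which some $c_{v,b}\neq0$. By (\ref{lead}), the sum of the terms $[v,b]\,c_{v,b}$ with $b$ of weight $p$ lies in $C^p$. This is impossible, since these $[v,b]$ are distinct basis elements of weight $p+1$.
\end{proof}

We can now prove Pirashvili's conjecture.

\begin{theorem}\label{main}
For a free Leibniz algebra $\g$, we have $H_n(F(\g))=0$ for all $n>1$.
\end{theorem}

\begin{proof}
The bracket of $\g$ adds weights, so the map $N$ that multiplies each monomial by its weight is a derivation, and the complex $F(\g)$ is graded by the total weight. Let $z\in F_n$ be a cycle of weight $w\geq1$. By Lemma~\ref{lie}, $z\otimes N$ is a cycle in $C(\Der(\g))$. By Lemma~\ref{free}, it equals $dc$ for some $c\in C_{n+1}(\Der(\g))$. Proposition~\ref{dynkin} now gives
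\[
wz=N(z)=q(z\otimes N)=q(dc)=d\,q(c),
\]
so $z$ is the boundary of $q(c)/w\in F_{n+1}$.
\end{proof}

\begin{remark}
The characteristic of $k$ plays no role until the final division by $w$. Over an arbitrary commutative ring, the same argument shows that the weight $w$ part of $H_n(F(\g))$ is annihilated by $w$, for $\g$ free and $n>1$.
\end{remark}

\begin{remark}
Apart from Lemma~\ref{free}, the proof uses only the grading of $\g$ by positive weights. For any Leibniz algebra over $k$ with such a grading and any $n>1$, the map $\omega\mapsto N^{-1}(\omega)\otimes N$ exhibits $H_n(F(\g))$ as a direct summand of the $n$th Leibniz homology of $\g$ with coefficients in $\Der(\g)$, the projection being induced by $q$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{LP} J.-L. Loday and T. Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. \textbf{296} (1993), 139--158.

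\bibitem{M} J. Mostovoy, \emph{Differential graded Lie algebras and Leibniz algebra cohomology}, arXiv:1910.03754.

\bibitem{Pi} T. Pirashvili, \emph{A subcomplex of Leibniz complex}, arXiv:1904.00121.

\bibitem{Po} G. Powell, \emph{The primitive filtration of the Leibniz complex}, arXiv:2109.10766.

\bibitem{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{U} K. Uchino, \emph{Derived bracket construction and anti-cyclic subcomplex of Leibniz (co)homology complex}, arXiv:1312.7268.

\bibitem{W} D. Wigner, \emph{An identity in the free Lie algebra}, Proc. Amer. Math. Soc. \textbf{106} (1989), 639--640.

\end{thebibliography}

\end{document}
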